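\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\U{\mathcal U}
\def\A{\mathcal A}
\def\e{\varepsilon}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{frontmatter}

\title{A splitting theorem for convex hypersurfaces in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burago and Ivanov proved that, in a three-dimensional smooth and strictly convex
normed space, the boundary of a convex body without straight lines carries no complete
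minimizing geodesic. We prove this in every dimension greater than two, and with a stronger
conclusion. In a uniformly smooth Banach space, a complete minimizing geodesic on the
boundary of a convex body is also minimizing in the ambient space, unless the body is a
cylinder over a planar set. If the norm is strictly convex, such a geodesic is therefore a
straight line. In finite dimensions, these statements characterize the smooth norms and
the smooth and strictly convex norms, respectively.

We also obtain some consequences for intrinsic isometries of convex hypersurfaces and for
shortest paths on polytopes.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A \emph{line} in a metric space is an isometric embedding of $\R$. By the splitting
theorems of Cohn-Vossen~\cite{CV}, Toponogov~\cite{Top} and Milka~\cite{Milka}, a complete
space of nonnegative curvature that contains a line is a product with $\R$. The model case
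is that of a convex hypersurface in Euclidean space, with its inner metric. Since convexity
and length make sense for any norm, one is led to the following problem.

\begin{question}\label{qmain}
Let $X$ be a smooth and strictly convex normed space of dimension at least three, and let
$K\subset X$ be a convex body whose boundary contains a line for its inner metric. Must $K$
be a cylinder, that is, must it contain a straight line?
\end{question}

The three-dimensional case was solved in 2011.

\begin{theorem}[Burago, Ivanov, \cite{BI}]\label{thBI}
Let $X$ be a three-dimensional smooth and strictly convex normed space. If a convex body
$K\subset X$ contains no straight line, then $\partial K$ contains no line.
\end{theorem}

We know of no earlier answer in any higher dimension. The Euclidean proofs rest on
curvature comparison, and so do the splitting theorems for Finsler manifolds,
see~\cite{Ohta}. That tool is not available here. Convexity is not known to give a suitable
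curvature bound, and for a norm that is merely $C^1$ the curvature is not even defined.

We answer Question~\ref{qmain} affirmatively in every finite dimension. We also do so in
infinite dimensions when the smoothness is uniform, for instance in $L_p$ with
$1<p<\infty$. In fact we determine all the lines. The \emph{rank} of $K$ is the codimension
of the largest subspace along which $K$ is a cylinder.

\begin{theorem}\label{main}
Let $X$ be a uniformly smooth Banach space, $K\subset X$ a convex body of rank at least
three and $\gamma$ a line in $\partial K$. Then
$$\|\gamma(t)-\gamma(s)\|=|t-s|\qquad\text{for all } s,t\in\R.$$
If $X$ is also strictly convex, then $\gamma(t)=\gamma(0)+tv$ for some unit vector $v$,
and $K+\R v=K$.
\end{theorem}

A cylinder over a parabola in Euclidean space shows that rank two must be excluded. In
finite dimensions the hypotheses on the norm are necessary too, see
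Theorem~\ref{charact}.

Our first step is the one in~\cite{BI}: we shrink $K$ and pass to the limit. In finite
dimensions the limit is a cone, and what has to be shown is that a shortest path cannot
bend at its vertex. In dimension three this is \cite[Lemma~4.2]{BI}. Our argument for this
point can be described quickly. The chord that cuts the corner is shorter than the path, but it
may run through the cone. We push it out of the cone, in a direction parallel to two
hyperplanes that support the cone along the two halves of the path. Smoothness and minimality imply
that this push costs nothing to first order.

Two more ingredients are needed. In infinite dimensions the limit need not be a cone, and
we obtain the direction of the push from the lack of compactness of the supporting
functionals. Finally, all this describes $\gamma$ only at large scales. We return to finite
scales by means of a monotonicity formula, which is a normed version of Liberman's
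lemma~\cite{Lib}.

\subsection{Notations}

All spaces are real, and $X$ is a Banach space with unit sphere $S_X$. A \emph{convex body}
is a closed convex set $K\neq X$ with nonempty interior; it may be unbounded. We write
$$\Sigma=\partial K,\qquad E=X\setminus\interior K,$$
and $d_\Sigma(x,y)$ is the infimum of the lengths of the paths in $\Sigma$ from $x$ to $y$.
A line in $\Sigma$ is a map $\gamma:\R\to\Sigma$ with
$d_\Sigma(\gamma(s),\gamma(t))=|s-t|$. One-dimensional affine subspaces will always be
called \emph{straight lines}.

\begin{definition}
Let $b(K)=\{h\in X^*:\sup_K h<\infty\}$ and $L(K)=\{v\in X:K+\R v=K\}$. The rank of $K$ is
the codimension of $L(K)$.
\end{definition}

By the Hahn--Banach theorem, $L(K)$ is the common kernel of the functionals in $b(K)$. Thus $K$
has rank at least three if and only if $b(K)$ contains three linearly independent
functionals. Also, the direction of any straight line contained in $K$ belongs to $L(K)$.

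The space $X$ is \emph{smooth} if each $x\neq0$ has only one norming functional
$J_x\in S_{X^*}$. This functional is then the G\^ateaux derivative of the norm at $x$. The
space is \emph{uniformly smooth} if $\rho(\eta)/\eta\to0$ as $\eta\to0$, where
$$\rho(\eta)=\sup\left\{\tfrac12(\|x+y\|+\|x-y\|)-1:\ \|x\|=1,\ \|y\|\le\eta\right\}.$$
The two notions agree in finite dimensions. If $X$ is uniformly smooth, then $X$ is
reflexive, $J$ is norm continuous and $X^*$ is uniformly convex. In a reflexive space, a
Lipschitz curve $\alpha$ is differentiable almost everywhere and has length
$\int\|\alpha'\|$. For these standard facts see~\cite{BL}. We shall use the uniform convexity of
$X^*$ in the following form: if $\varphi_n,\psi_n\in S_{X^*}$ and $\|v_n\|\le1$, then
\begin{equation}\label{UC}
\varphi_n(v_n)\to1\ \text{ and }\ \psi_n(v_n)\to1
\quad\Longrightarrow\quad\|\varphi_n-\psi_n\|\to0.
\end{equation}

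\subsection{Plan of the paper}

Section~\ref{sgen} collects some facts about paths that avoid the interior of a convex
body, and reduces Theorem~\ref{main} to an asymptotic statement. That statement is proved,
in several steps, in Section~\ref{smain}. Section~\ref{sfinal} contains the converse and
the applications.

\section{The general results}\label{sgen}

We first check that leaving $K$ never shortens a path. In Hilbert space this follows from
the nearest point projection, which need not be a contraction for other norms. Instead we
use, as do Burago and Ivanov, the perimeters of planar convex sets. The fact we need is that, in a
normed plane, the perimeter of compact convex sets is monotone under inclusion, see
\cite[Section~4.3]{Thompson}.

\begin{lemma}\label{exterior}
Every rectifiable path in $E$ joining two points $x,x'\in\Sigma$ has length at least
$d_\Sigma(x,x')$.
\end{lemma}

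\begin{proof}
We may assume that $0\in\interior K$. If $\alpha$ is such a path and $\e>0$, then
$(1+\e)\alpha$ lies at a positive distance from $K$, so any sufficiently fine inscribed
polygonal path misses $K$. Adding the segments $[x,(1+\e)x]$ and $[x',(1+\e)x']$, which lie in
$E$, and letting $\e\to0$, we see that it is enough to treat a polygonal path
$x=x_0,\dots,x_m=x'$ contained in $E$.

We shall find $z_k\in\Sigma$ such that $[z_k,x_k]\subset E$ and
$$d_\Sigma(x,z_k)+\|z_k-x_k\|\le\sum_{i=1}^k\|x_i-x_{i-1}\|.$$
This suffices, because $[z_m,x_m]\subset K\cap E=\Sigma$. Put $z_0=x$ and suppose that
$z=z_k$ has been found. Write $y=x_k$ and $y'=x_{k+1}$. If $[z,y']\subset E$, take
$z_{k+1}=z$.

Otherwise, $z,y,y'$ span a nondegenerate triangle $T$, and we work in its plane. Let
$D=K\cap T$ and $D'=\conv(D\cup\{y'\})$. The set $D'$ has interior points, because
$[z,y']$ meets $\interior K$. Its boundary consists of $[z,y']$ and an arc $\Gamma$ from
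$z$ to $y'$. As $D'\subset T$, the length of $\Gamma$ is at most $\|z-y\|+\|y-y'\|$.

A point of $T\cap\interior K$ does not lie on $[z,y]\cup[y,y']$. So it is either interior
to $D$ or a relatively interior point of $[z,y']$. Hence $\Gamma\subset E$.

Now let $u\in\Gamma\setminus D$, $u\neq y'$. Then $u$ is a relatively interior point of a
segment joining a point of $D$ to $y'$. This segment lies in any supporting line of $D'$ at
$u$. Therefore the part of $\Gamma$ after $u$ is $[u,y']$, and it misses $D$ because $D$ is
convex. Consequently, if $z'$ is the last point of $\Gamma$ in $D$, then $\Gamma$ consists of
an arc from $z$ to $z'$ in $D\cap E\subset\Sigma$, followed by $[z',y']$. We take
$z_{k+1}=z'$.
\end{proof}

In the rest of this section $X$ is uniformly smooth and $\gamma$ is a line in $\Sigma$.
The curve $\gamma$ is $1$-Lipschitz for the norm and its length on $[s,t]$ is $t-s$. So
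$\|\gamma'(t)\|=1$ for almost every $t$, and for those $t$ we put
$\varphi_t=J_{\gamma'(t)}$.

\begin{lemma}\label{liberman}
For each $z\in K$, the function $u_z(t)=t-\varphi_t(\gamma(t)-z)$ is nondecreasing outside
a null set.
\end{lemma}

\begin{proof}
Let $\theta\ge0$ be a smooth function supported in $[a,b]$, and let $\e>0$. The curve
$\gamma+\e\theta\cdot(\gamma-z)$ lies in $E$, since otherwise the convexity of $K$ would
put some $\gamma(t)$ in $\interior K$. By Lemma~\ref{exterior},
$$\int_a^b\big\|\gamma'+\e\big(\theta\gamma'+\theta'\cdot(\gamma-z)\big)\big\|\,dt\ge b-a.$$
Equality holds for $\e=0$. Differentiating there, by dominated convergence, we get
$$0\le\int_a^b\big(\theta(t)+\theta'(t)\varphi_t(\gamma(t)-z)\big)\,dt
=-\int_a^b\theta'(t)u_z(t)\,dt.$$
So the distributional derivative of $u_z$ is nonnegative.
\end{proof}

\begin{prop}\label{asymptotic}
If $\limsup_{n\to\infty}\|\gamma(n)-\gamma(-n)\|/n=2$, then there is $\varphi\in S_{X^*}$
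such that $\varphi(\gamma(t)-\gamma(s))=t-s$ for all $s,t\in\R$.
\end{prop}

\begin{proof}
Write $\|\gamma(n)-\gamma(-n)\|=(2-\e_n)n$ and let $n$ run through a sequence along which
$\e_n\to0$. Let $\psi_n$ be the norming functional of $\gamma(n)-\gamma(-n)$. The function
$t-\psi_n(\gamma(t))$ is nondecreasing, and its increment on $[-n,n]$ is $n\e_n$. In
particular,
\begin{equation}\label{psi}
\psi_n(\gamma(t)-\gamma(-n))\ge t+n-n\e_n\qquad(|t|\le n).
\end{equation}
Let $G\subset\R$ be a set of full measure on which $\varphi_t$ is defined and all the
functions $u_{\gamma(-n)}$ are nondecreasing. Since
$\int_{n/2}^n(1-\psi_n(\gamma'))\le n\e_n$, there is $t_n\in G\cap[n/2,n]$ with
$\psi_n(\gamma'(t_n))\ge1-2\e_n$. By~\eqref{UC} we have $\|\varphi_{t_n}-\psi_n\|\to0$, and
then~\eqref{psi} gives $u_{\gamma(-n)}(t_n)\le-n+o(n)$.

Fix $t\in G$. For large $n$ we have $t<t_n$, so $u_{\gamma(-n)}(t)\le-n+o(n)$ as well.
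Hence the vectors
$$v_n=\frac{\gamma(t)-\gamma(-n)}{t+n},$$
which have norm at most $1$, satisfy $\varphi_t(v_n)\to1$. By~\eqref{psi}, also
$\psi_n(v_n)\to1$. So $\psi_n\to\varphi_t$, by~\eqref{UC}. The sequence $(\psi_n)$ does not
depend on $t$, so $\varphi_t$ is the same functional $\varphi$ for every $t\in G$. It only
remains to integrate the identity $\varphi(\gamma')=1$.
\end{proof}

We shall also need to know that pushing a vector in a tangent direction is cheap.

\begin{lemma}\label{tangent}
Let $\|x\|\le1$ and $\|y\|\le\eta\le1$. If $x=0$ or $J_x(y)=0$, then
$\|x+y\|\le1+2\rho(\eta)$.
\end{lemma}

\begin{proof}
The case $x=0$ is trivial. Otherwise, let $u=x/\|x\|$. As $\|u-y\|\ge J_x(u-y)=1$, we have
$\|u+y\|\le1+2\rho(\eta)$. Now $x+y$ is a convex combination of $u+y$ and $y$.
\end{proof}

\section{The main results}\label{smain}

We begin with the statement about the vertex of a cone. The cone is allowed to have empty
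interior.

\begin{prop}\label{vertex}
Let $Y$ be a smooth Banach space, let $N\subset Y^*$ contain three linearly independent
functionals, and put
$$R=\{y\in Y:h(y)\le0\text{ for all }h\in N\}.$$
Let $f,g\in N\setminus\{0\}$, and let $p,q$ be vectors of norm at most $1$ with
$f(p)=g(q)=0$. Suppose that
\begin{equation}\label{three}
\|p-x\|+\|x-y\|+\|y-q\|\ge2
\end{equation}
whenever $f(x)>0$, $g(y)>0$ and $[x,y]\cap R=\emptyset$. Then $\|p-q\|=2$.
\end{prop}

\begin{proof}
Let $\A$ be the closure of the set of pairs $(x,y)$ in the statement. It is invariant under
multiplication by positive scalars, and~\eqref{three} holds on it. Put
$W=\ker f\cap\ker g$. We shall use two kinds of pairs in $\A$.
\begin{itemize}
\item[(a)] If $f(x)\ge0$, $g(y)\ge0$ and $[x,y]\cap R=\emptyset$, then $(x,y)\in\A$.
Indeed, $R$ is closed, so the last condition survives small perturbations.
\item[(b)] If $f,g$ are linearly independent and $w\in W$, then $(w,w)\in\A$. To see this,
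perturb $w$ by a small vector on which $f$ and $g$ are positive.
\end{itemize}

Every $h\in N$ vanishes on each linear subspace contained in $R$. So $R$ contains no
subspace of codimension at most two. In particular, there are $w_0\in W$ and $h\in N$ with
$h(w_0)>0$. By (a), $(tw_0,tw_0)\in\A$ for $t>0$, and letting $t\to0$ in~\eqref{three} we
obtain $\|p\|=\|q\|=1$. Next, apply~\eqref{three} to $(tx,ty)$ and differentiate at $t=0$.
This gives
\begin{equation}\label{first}
\|x-y\|\ge J_p(x)+J_q(y)\qquad\text{for all }(x,y)\in\A.
\end{equation}

We claim that $\sigma=J_p+J_q$ vanishes on $W$. By~\eqref{first}, $\sigma(w)\le0$ whenever
$(w,w)\in\A$. If $f$ and $g$ are independent, the claim follows from (b). If they are not,
then $W$ is a hyperplane, and (a) shows that $\{w\in W:\sigma(w)>0\}\subset R$. If this
set were nonempty, its closure would contain $W\cap\ker\sigma$, a subspace of codimension
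two. So the claim holds in this case too.

Finally, take $x=p+\lambda w_0$ and $y=q+\lambda w_0$, with $\lambda$ so large that $h$ is
positive on $[x,y]$. As $f(x)=g(y)=0$, this pair is in $\A$ by (a), and~\eqref{first} reads
$\|p-q\|\ge2+\lambda\sigma(w_0)=2$.
\end{proof}

From now on, $X$, $K$ and $\gamma$ are as in Theorem~\ref{main}, and $0\in\interior K$. Fix
a free ultrafilter $\U$ on $\mathbb N$ and let $Y$ be the corresponding ultrapower of $X$,
see~\cite{Heinrich}. This is the Banach space of classes $[y_n]$ of bounded sequences in $X$,
with the norm $\lim_\U\|y_n\|$. It has the same modulus $\rho$ as $X$, so it is uniformly
smooth. If $X$ is finite dimensional, then $Y=X$.

The limits of $K/n$ and of the rescaled line are
$$C=\{[y_n]\in Y:\lim\nolimits_\U\dist(y_n,K/n)=0\},\qquad c(t)=[\gamma(nt)/n].$$
The set $C$ is closed and convex, and $c:\R\to C$ is $1$-Lipschitz with $c(0)=0$. For each
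$s\in\R$ choose $k_s\in S_{X^*}$ with $k_s(\gamma(s))=\sup_Kk_s$, and define
$f_t([y_n])=\lim_\U k_{nt}(y_n)$. Then
$$\|f_t\|=1,\qquad f_t(c(t))=\sup\nolimits_Cf_t\ge0.$$
We regard $X^*$ as a subspace of $Y^*$ through the isometric embedding
$h([y_n])=\lim_\U h(y_n)$. With this convention,
$$b(K)\subset N:=\{h\in Y^*:h\le0\text{ on }C\}.$$

The minimality of $\gamma$ passes to the limit in the following form.

\begin{lemma}\label{limit}
Let $M>0$ and let $a_0,\dots,a_m$ be the vertices of a polygonal path in $Y\setminus C$.
If $f_{-M}(a_0)>f_{-M}(c(-M))$ and $f_M(a_m)>f_M(c(M))$, then
$$\|c(-M)-a_0\|+\sum_{i=1}^m\|a_i-a_{i-1}\|+\|a_m-c(M)\|\ge2M.$$
\end{lemma}

\begin{proof}
Write $a_i=[a_{i,n}]$. For each $i$, the functions
$$\lambda\longmapsto\dist\big((1-\lambda)a_{i-1,n}+\lambda a_{i,n},K/n\big),
\qquad\lambda\in[0,1],$$
have a common Lipschitz constant. So they converge uniformly along $\U$, and their limit is
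continuous and positive. Thus, for all $n$ in some member of $\U$, the polygonal path
$na_{0,n},\dots,na_{m,n}$ misses $K$. On a smaller member of $\U$, the segment
$[na_{m,n},\gamma(nM)]$ lies in the half-space $\{k_{nM}\ge\sup_Kk_{nM}\}\subset E$, and
likewise at the other end. By Lemma~\ref{exterior}, the resulting path from $\gamma(-nM)$ to
$\gamma(nM)$ has length at least $2nM$. Divide by $n$ and take the limit.
\end{proof}

The next lemma will provide room to move when Proposition~\ref{vertex} does not apply.

\begin{lemma}\label{room}
Suppose that $\delta=f_1(c(1))>0$. For every finite set $\Phi\subset Y^*$ there are
$h\in N$ and $w\in Y$ such that $\|h\|=1$, $h(w)=2$, $\|w\|\le18/\delta$ and every element
of $\Phi$ vanishes at $w$.
\end{lemma}

\begin{proof}
The set $I=\{n:k_n(\gamma(n))>\delta n/2\}$ is infinite. For fixed $m$ we have
$k_m(\gamma(n))\le k_m(\gamma(m))$, while $\|\gamma(n)\|\le n+\|\gamma(0)\|$. So
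$\|k_n-k_m\|>\delta/3$ for all large $n\in I$. This yields an infinite sequence of
norm-one functionals in $b(K)$ whose mutual distances exceed $\delta/3$.

One of them, say $h$, is at distance greater than $\delta/9$ from the span of $\Phi$.
Otherwise this finite dimensional space would contain a bounded, infinite,
$\delta/9$-separated set. That distance is the norm of the restriction of $h$ to the common
kernel of $\Phi$, and the existence of $w$ follows.
\end{proof}

\begin{prop}\label{straight}
The points $p=c(1)$ and $q=c(-1)$ satisfy $\|p-q\|=2$.
\end{prop}

\begin{proof}
Both points have norm at most $1$. If $f_1(p)=f_{-1}(q)=0$, then $f_1,f_{-1}\in N$.
Moreover, $N$ contains three independent functionals because $K$ has rank at least three.
The cone $R$ defined by $N$ contains $C$, so Lemma~\ref{limit} with $M=1$
gives~\eqref{three} for $f=f_1$ and $g=f_{-1}$. In this case Proposition~\ref{vertex} finishes the proof.

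Reversing $\gamma$ if necessary, we may now suppose that $\delta=f_1(p)>0$.

\medskip\noindent\emph{Case 1: $C$ has empty interior.}
Let $\e>0$ and $a=(1+\e)p$. Then $f_1(a)>f_1(p)$, so $a\notin C$. The closed convex set
$C'=(1+\e)C$ has empty interior and contains both $a$ and $C$. If $[a,b]$ meets $C$, then
$b\in a+j(C'-a)$ for some $j\in\mathbb N$. So these points $b$ form a meagre set. By
Baire's theorem there is $b$ with
$$\|b-q\|<\e,\qquad f_{-1}(b)>f_{-1}(q),\qquad[a,b]\cap C=\emptyset.$$
Lemma~\ref{limit} gives $2\le\|q-b\|+\|b-a\|+\|a-p\|\le\|p-q\|+4\e$, and $\e$ was
arbitrary.

\medskip\noindent\emph{Case 2: $C$ has an interior point $o$.}
Put $A=18/\delta$. Take $M>A+1$, let $\eta=A/(M-1)$, and take $\e>0$ with
$\e(1+\|o\|)<1$. The curve
$$c_\e(t)=c(t)+\e(c(t)-o)$$
satisfies $f_t(c_\e(t))>f_t(c(t))$, so it misses $C$. Choose a partition
$-M=t_0<\dots<t_m=M$, containing $-1$ and $1$, so fine that the polygonal path with
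vertices $a_i=c_\e(t_i)$ misses $C$. For each $i$, choose $\ell_i\in Y^*$ whose minimum on
$[a_{i-1},a_i]$ is greater than $\sup_C\ell_i$.

Let $\Phi$ consist of the $\ell_i$ and the norming functionals of the nonzero vectors
$a_i-a_{i-1}$. Take $h$ and $w$ from Lemma~\ref{room}. Note that the bound $\|w\|\le A$
does not depend on $M$, on $\e$ or on the partition. Now discard the vertices with
$|t_i|<1$ and replace the others by
$$b_i=a_i+\frac{M-|t_i|}{M-1}\,w.$$
The endpoints $a_0$ and $a_m$ do not move.

The central side of the new path is $[c_\e(-1)+w,c_\e(1)+w]$. Its length is
$(1+\e)\|p-q\|$. It misses $C$, because $\|c_\e(\pm1)\|<2=h(w)$ makes $h$ positive on it.
Every other side $[b_{i-1},b_i]$ misses $C$ because $\ell_i(w)=0$. Since
$\|a_i-a_{i-1}\|\le(1+\e)(t_i-t_{i-1})$, Lemma~\ref{tangent}, applied in $Y$, gives
$$\|b_i-b_{i-1}\|\le(1+\e)(t_i-t_{i-1})(1+2\rho(\eta)).$$
So, by Lemma~\ref{limit},
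$$2M\le2\e(M+\|o\|)+(1+\e)\big(2(M-1)(1+2\rho(\eta))+\|p-q\|\big).$$
Letting $\e\to0$ we obtain $2\le\|p-q\|+4A\rho(\eta)/\eta$. When $M\to\infty$ we have
$\eta\to0$, and the last term tends to $0$ by uniform smoothness.
\end{proof}

\begin{remark}
If $X$ is finite dimensional, the conclusion of Lemma~\ref{room} cannot hold. So only the first
paragraph of the last proof is needed in that setting.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{straight} says that $\lim_\U\|\gamma(n)-\gamma(-n)\|/n=2$. So
Proposition~\ref{asymptotic} provides $\varphi\in S_{X^*}$ such that, for $s<t$,
$$t-s=\varphi(\gamma(t)-\gamma(s))\le\|\gamma(t)-\gamma(s)\|\le t-s.$$
If $X$ is strictly convex, there is only one $v\in S_X$ with $\varphi(v)=1$. Hence
$\gamma(t)-\gamma(s)=(t-s)v$, and $v\in L(K)$.
\end{proof}

A body without straight lines has rank $\dim X$. So we have the announced answer to
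Question~\ref{qmain}.

\begin{coro}
Let $X$ be a uniformly smooth and strictly convex Banach space of dimension at least three.
If a convex body $K\subset X$ contains no straight line, then $\partial K$ contains no
line.
\end{coro}

\section{Final examples and applications}\label{sfinal}

\subsection{The hypotheses on the norm}

A single point where the norm is not smooth is enough to produce a bent line.

\begin{example}\label{corner}
If $\dim X\ge3$ and $X$ is not smooth, then there are a convex body $K$ of rank three and a
line $\gamma$ in $\partial K$ with $\|\gamma(1)-\gamma(-1)\|<1$.
\end{example}

\begin{proof}
Let $p\in S_X$ have two different norming functionals $\varphi+\xi$ and $\varphi-\xi$, so
that $\xi\neq0$ and $\xi(p)=0$. As $\dim\ker\xi\ge2$, there is $q\in S_X\cap\ker\xi$ with
$0<\|p-q\|<1$. Let $\psi$ be a norming functional of $q$. The functional
$\sigma=\varphi+\psi$ is positive at $p$ and at $q$. These vectors are independent, so we
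can write $\sigma=\nu_1+\nu_2$ with $\nu_1(p)=\nu_2(q)=0$. Evaluation at $p$ and $q$ shows
that $\nu_1,\nu_2,\xi$ are linearly independent. Hence
$$K=\{x\in X:\nu_1(x)\ge0,\ \nu_2(x)\ge0,\ |\xi(x)|\le\sigma(x)\}$$
is a convex body of rank three, with $p+q$ as an interior point.

Its boundary $\Sigma$ is the union of four closed faces, given by $\nu_1=0$, $\nu_2=0$,
$\xi=\sigma$ and $\xi=-\sigma$. Define $F=\varphi-|\xi|$ on the first face and $F=-\psi$ on
the other three. The difference of the two formulas is $\sigma-|\xi|$, which vanishes
wherever the first face meets another one. So $F$ is well defined. It is $1$-Lipschitz on
each face, because $\varphi-|\xi|=\min\{\varphi+\xi,\varphi-\xi\}$. As there are finitely many
closed faces, $F$ is $1$-Lipschitz for $d_\Sigma$.

Let $\gamma(t)=tp$ for $t\ge0$ and $\gamma(t)=|t|q$ for $t\le0$. This is a unit speed curve
in $\Sigma$ with $F(\gamma(t))=t$, so it is a line.
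\end{proof}

\begin{theorem}\label{charact}
Let $3\le\dim X<\infty$, and consider all lines in the boundaries of convex bodies of rank
at least three in $X$.
\begin{enumerate}
\item All of them are isometric embeddings of $\R$ into $X$ if and only if $X$ is smooth.
\item All of them are straight if and only if $X$ is smooth and strictly convex.
\end{enumerate}
\end{theorem}

\begin{proof}
After Theorem~\ref{main} and Example~\ref{corner}, we only have to find a line that is not
straight when $X$ is not strictly convex. In that case there are different unit vectors $p$
and $-q$ with a common norming functional $\varphi$. They are linearly independent. Let $K$
be the cone generated by a basis that contains $p$ and $q$, and define $\gamma$ as in
Example~\ref{corner}. Then $\gamma$ lies in $\partial K$, and it is a line because
$\varphi(\gamma(t))=t$.
\end{proof}

\subsection{Intrinsic isometries}

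Theorem~\ref{main} allows us to recover the normed space $L(K)$ from the inner metric of
$\partial K$. The last assertion below is a normed analogue, for convex hypersurfaces, of
the cylinder theorem of Hartman and Nirenberg~\cite{HN}.

\begin{coro}
Let $K$ and $K'$ be convex bodies of rank at least three in two uniformly smooth and
strictly convex Banach spaces. Endow their boundaries $\Sigma$ and $\Sigma'$ with the inner
metrics.
\begin{enumerate}
\item Every isometric embedding of a normed space $Z$ into $\Sigma$ has the form
$z\mapsto x_0+Tz$, where $T:Z\to L(K)$ is a linear isometric embedding.
\item For every onto isometry $\tau:\Sigma\to\Sigma'$ there is an onto linear isometry
$T:L(K)\to L(K')$ such that $\tau(x+v)=\tau(x)+Tv$ for all $x\in\Sigma$ and $v\in L(K)$.
\item $\Sigma$ is not isometric to a normed space.
\end{enumerate}
\end{coro}

\begin{proof}
By Theorem~\ref{main}, an embedding as in (1) is affine on each straight line of $Z$. It
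preserves the norm of differences and maps them into $L(K)$. A map that is affine on every
straight line is affine, so (1) follows.

For (2), observe first that $d_\Sigma$ is finite. Indeed, two points of $\Sigma$ lie in two
closed half-spaces contained in $E$. Since the rank is at least three, a third such half-space
meets both, and Lemma~\ref{exterior} applies. Now, $d_\Sigma$ agrees with the norm distance
on each $x+L(K)\subset\Sigma$. So (1) gives $\tau(x+v)=\tau(x)+T_xv$, with
$T_x:L(K)\to L(K')$ linear and isometric. As
$$\|\tau(x+v)-\tau(y+v)\|\le d_\Sigma(x+v,y+v)=d_\Sigma(x,y)$$
for every $v\in L(K)$, the linear map $T_x-T_y$ has bounded range and is therefore zero.
The same argument for $\tau^{-1}$ shows that $T=T_x$ is onto.

If (3) failed, (1) would place $\Sigma$ inside a translate of $L(K)$. This is impossible,
because $\Sigma$ disconnects the space and $L(K)$ has codimension at least three.
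\end{proof}

\subsection{Shortest paths on polytopes}

The behaviour of Euclidean shortest paths at faces of small dimension is a basic ingredient
in the unfolding of polytopes, see~\cite{MP}. The same restriction holds for every smooth and
strictly convex norm.

\begin{coro}
Let $X$ be a smooth and strictly convex space of finite dimension $n\ge3$, and let
$P\subset X$ be a convex polytope with nonempty interior. Let $x$ be a point, other than an
endpoint, of a shortest path in $\partial P$. If the smallest face $F$ containing $x$ has
dimension at most $n-3$, then near $x$ the path is a segment contained in $F$. In
particular, $x$ is not a vertex.
\end{coro}

\begin{proof}
Let $x=0$ and let $K$ be the cone generated by $P$. It agrees with $P$ near $0$, and $L(K)$
is the span of $F$. Each point of $\partial P$ close to $0$ is joined to $0$ by a segment in
$\partial P$. By strict convexity, the path near $0$ is therefore $[\e q,0]\cup[0,\e p]$
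for some $p,q\in S_X$. For small $\e$ this is also a shortest path in $\partial K$, since a
shorter one would stay in the region where $K$ and $P$ agree. By homogeneity, the rays
through $q$ and $p$ form a line in $\partial K$. Theorem~\ref{main} gives $q=-p\in L(K)$.
\end{proof}

In infinite dimensions, Example~\ref{corner} shows that smoothness is necessary, whereas
our proof uses uniform smoothness. We do not know what happens between the two.

\begin{question}
Does Theorem~\ref{main} hold in every reflexive space whose norm is Fr\'echet
differentiable away from the origin?
\end{question}

\end{document}
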